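# Elliptic curves and general systems of bilinear equations

Claude

*Autonomous unpublished manuscript*

**Abstract:** *We compute, in every bidegree and every characteristic, the Hilbert function of $v+w$ general bilinear forms in two sets of $v$ and $w$ variables. It has the value suggested by Fröberg's conjecture, so this is a bilinear counterpart of Stanley's theorem on $n+1$ forms in $n$ variables. We also find the exact degree of regularity of $m$ general bilinear forms for $v+w\le m\le 2w$, provided the characteristic is zero or at least $v$. The proofs specialize the forms to the multiplication table of two linear series on an elliptic curve $E$, and then test the inverse system on elliptic curves that cover a power of $E$.*

## 1. Introduction

Let $S=k[x_1,\dots,x_v,y_1,\dots,y_w]$ have its usual bigrading, and let $R$ be the quotient of $S$ by $m$ general forms of bidegree $(1,1)$. The Euler characteristic of the Koszul complex gives a first approximation to the Hilbert function $H_m(p,q)=\dim R_{p,q}$, namely the number $e_m(p,q)$ defined by
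$$
\sum_{p,q} e_m(p,q)\,s^pt^q=\frac{(1-st)^m}{(1-s)^v(1-t)^w}.
$$
The system is *overdetermined* if $m\ge v+w-1$, so that the forms have no common zero on $\mathbb P^{v-1}\times\mathbb P^{w-1}$. In this range we say that $H_m$ has the *expected value* if, along each diagonal $p-q=\text{const}$, it agrees with $e_m$ until $e_m$ first fails to be positive, and is zero from then on. Whether this always happens is the bilinear version of the conjecture of Fröberg [1985]; see Fröberg–Lundqvist [2018] for a discussion of bigraded versions.

The question also governs the cost of solving bilinear equations by linear algebra. Faugère, Safey El Din and Spaenlehauer [2011] gave the Hilbert series of "bi-regular" systems, which have $m\le v+w-2$. The case $m=v+w-1$ belongs to the theory of resultants (Weyman–Zelevinsky [1994]); there all systems without a common zero have the same Hilbert function. With one more equation the Hilbert function varies among such systems, and the general value has to be found by exhibiting a good one. For ordinary forms in characteristic zero this step was taken by Stanley [1980]. For overdetermined bilinear systems, Baena, Cabarcas and Verbel [2023] studied the bidegrees $(p,1)$, under a semiregularity hypothesis supported by experiments.

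Our first result settles the case that corresponds to Stanley's.

**Theorem 1.1** *In every characteristic, $v+w$ general bilinear forms have the expected Hilbert function. Explicitly, for $p,q\ge1$ we have $H_{v+w}(p,q)=0$ if $pv+qw\ge vw$, and otherwise*
$$
H_{v+w}(p,q)=\frac{vw-pv-qw}{(v-q)(w-p)}\binom{v-1+p-q}{p}\binom{w-1+q-p}{q}.
$$

With $v+w-1$ forms the quotient is nonzero throughout the rectangle $p<w,\ q<v$. Thus one further equation cuts this rectangle in half.

For larger $m$ we prove a vanishing theorem. Define the *degree of regularity* $d_m$ to be the least $d\ge2$ such that $H_m(p,q)=0$ whenever $p,q\ge1$ and $p+q\ge d$.

**Theorem 1.2** *Suppose that the characteristic is zero or at least $v$, and that $m\ge v+w$.*

*a) If $p,q\ge1$ and $p(m-w)\ge w(v-q)$, then $H_m(p,q)=0$.*

*b) If $m\le 2w$, then*
$$
d_m=1+\left\lceil \frac{w(v-1)}{m-w}\right\rceil .
$$

We do not determine the whole Hilbert function for $m>v+w$, and the general problem remains open. Example 4.3 shows that simply raising the genus in our construction will not solve it.

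The argument has three parts.

**I.** If the forms come from multiplication of sections on a curve $E$, then the dual of $R_{p,q}$ consists of sections on $E^p\times E^q$ that vanish whenever one of the first $p$ points meets one of the last $q$.

**II.** When $E$ is elliptic, such sections vanish on the translates of a suitable elliptic curve. For Theorem 1.1 this is a computation of degrees. For Theorem 1.2 one of the linear series is incomplete, and we need the semistability of a kernel bundle.

**III.** When $m=v+w$, duality turns vanishing on one side of the line $pv+qw=vw$ into exactness of the Koszul complex on the other side.

Computing multilinear algebra on products of a variety with itself goes back at least to Green [1984]. Semistability on elliptic curves is used by Farkas and Larson [2022] to prove maximal rank statements for points on general curves.

Section 2 carries out I and treats complete linear series. Section 3 deals with incomplete ones, and Section 4 contains the duality and the proofs of the theorems. As an application we obtain the weak Lefschetz property for general Artinian reductions of the rings of $2\times2$ minors (Corollary 4.2).

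**Notation:** The field $k$ is algebraically closed. We fix vector spaces $V,W$ of dimensions $v,w\ge2$ and identify $S$ with $\operatorname{Sym}V^*\otimes\operatorname{Sym}W^*$. We write $E$ for an elliptic curve over $k$ and $\tau_g$ for translation by $g\in E$.

## 2. Pairings and inverse systems

A pairing $\mu:V\otimes W\to U$ with $\dim U=m$ gives $m$ bilinear forms, the images under $\mu^*$ of a basis of $U^*$. Let $R(\mu)$ be the quotient of $S$ by these forms. By semicontinuity, $H_m(p,q)\le\dim R(\mu)_{p,q}$. To prove that $H_m(p,q)=0$ we may therefore use any $\mu$, and we may let it depend on $(p,q)$.

Let $A$ and $B$ be line bundles on a smooth projective curve $C$. Given inclusions $V\subset H^0(A)$ and $W\subset H^0(B)$, we consider the multiplication map
$$
\mu:V\otimes W\longrightarrow H^0(A\otimes B).
$$
An element of $V^{\otimes p}\otimes W^{\otimes q}$ is then a section of $A^{\boxtimes p}\boxtimes B^{\boxtimes q}$ on $C^p\times C^q$. We write the points of this product as $(a_1,\dots,a_p;b_1,\dots,b_q)$, and we let $\Delta_{ij}$ be the divisor $a_i=b_j$.

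**Lemma 2.1** *For $p,q\ge1$, the dual of $R(\mu)_{p,q}$ is the space of tensors $f\in V^{\otimes p}\otimes W^{\otimes q}$ that are symmetric in each of the two groups of factors and vanish on every $\Delta_{ij}$.*

*Proof.* The dual of $S_{p,q}$ is the space of tensors with the stated symmetry. Such a tensor annihilates $S_{p-1,q-1}\cdot\mu^*(U^*)$ if and only if it is killed by applying $\mu$ to the first factor $V$ and the first factor $W$. By the Künneth formula this operation is restriction to $\Delta_{11}$. Symmetry gives the other divisors. ∎

Large values of $q$ are disposed of by a known result. A pairing is *1-generic* if it kills no nonzero decomposable tensor. Multiplication on an integral curve has this property.

**Lemma 2.2** *If $\mu$ is 1-generic, then $R(\mu)_{p,q}=0$ for $p\ge1$ and $q\ge v$.*

*Proof.* The $\operatorname{Sym}W^*$-module $\bigoplus_qR(\mu)_{1,q}$ is the cokernel of a $v\times m$ matrix of linear forms. By Eisenbud–Popescu–Schreyer–Walter [2002, Lemma 3.2], 1-genericity implies that the $v\times v$ minors of this matrix span $\operatorname{Sym}_vW^*$. These minors annihilate the cokernel, so $R(\mu)_{1,v}=0$, and the lemma follows. ∎

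Together with the symmetric statement, this shows that only finitely many bidegrees with $p,q\geq 1$ are at issue. Hence our conclusions will hold simultaneously on a dense open set of systems.

**Proposition 2.3** *If $p,q\ge1$ and $pv+qw\ge vw$, then $H_{v+w}(p,q)=0$.*

*Proof.* Take line bundles $A,B$ of degrees $v,w$ on $E$, and set $V=H^0(A)$, $W=H^0(B)$. Then $h^0(A\otimes B)=v+w$, so $\mu$ gives the right number of forms. By Lemma 2.2 we may assume that $q<v$. By Lemma 2.1 it is enough to choose $B$ so that the line bundle
$$
\mathcal L=\bigl(A^{\boxtimes p}\boxtimes B^{\boxtimes q}\bigr)\Bigl(-\sum_{i,j}\Delta_{ij}\Bigr)
$$
on $E^p\times E^q$ has no nonzero sections.

For a point $z=(a_i;b_j)$ consider the map
$$
c_z:E\longrightarrow E^p\times E^q,\qquad t\longmapsto\bigl(a_i+qt;\ b_j-(v-q)t\bigr).
$$
Multiplication by an integer $r$ on $E$ has degree $r^2$. Thus each factor $A$ pulls back to a bundle of degree $vq^2$, and each factor $B$ to one of degree $w(v-q)^2$. The divisor $\Delta_{ij}$ is the fiber over $0$ of a difference map, whose composite with $c_z$ is $t\mapsto a_i-b_j+vt$. So $c_z^*\mathcal O(\Delta_{ij})$ has degree $v^2$. Altogether
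$$
\deg c_z^*\mathcal L=pvq^2+qw(v-q)^2-pqv^2=q(v-q)(vw-pv-qw)\le0.
$$

If this degree is negative, then every section of $\mathcal L$ vanishes along the image of $c_z$, and in particular at $z$. As $z$ is arbitrary, we are done.

Suppose that the degree is zero. Replacing $B$ by $B\otimes\eta$, with $\eta\in\operatorname{Pic}^0E$, twists $c_0^*\mathcal L$ by $\eta^{-q(v-q)}$. We may therefore choose $B$ so that $c_0^*\mathcal L$ is nontrivial. By semicontinuity, $H^0(c_z^*\mathcal L)=0$ for all $z$ in a dense open set. Every section of $\mathcal L$ vanishes on this set, and so is zero. ∎

## 3. Incomplete linear series

To obtain more than $v+w$ forms we raise the degree of $A$ and take for $V$ a general subspace of $H^0(A)$. The line bundle $c_z^*\mathcal L$ will be replaced by a twisted tensor power of a kernel bundle.

We use two standard facts. Étale pullback preserves semistability, and on an elliptic curve tensor products of semistable bundles are semistable. The second goes back to Atiyah [1957] in characteristic zero. In positive characteristic, Frobenius pullbacks of semistable bundles on an elliptic curve remain semistable (Oda [1971]), and bundles with this property have semistable tensor products (Ramanan–Ramanathan [1984]).

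**Lemma 3.1** *Let $F$ be a globally generated vector bundle of rank $q$ on an elliptic curve, and suppose that $\operatorname{End}F\cong k\times\dots\times k$ as an algebra. If $q<v\le h^0(F)$, then a general $v$-dimensional subspace $V\subset H^0(F)$ generates $F$, and the kernel of $V\otimes\mathcal O\to F$ is semistable.*

*Proof.* Let $T\subset\operatorname{Hom}(\mathcal O^v,F)$ be the open set of maps that are surjective, and injective on global sections. It is nonempty, because on a curve $q+1$ general sections generate $F$. Each $e\in T$ gives an exact sequence
$$
0\longrightarrow M\xrightarrow{\ \iota\ }\mathcal O^v\xrightarrow{\ e\ }F\longrightarrow0,
$$
whose class we denote by $\epsilon\in\operatorname{Ext}^1(F,M)$. Up to sign, the Kodaira–Spencer map of the family of kernels takes a tangent vector $\xi\in\operatorname{Hom}(\mathcal O^v,F)$ to $\epsilon\,\xi\,\iota\in\operatorname{Ext}^1(M,M)$.

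Suppose that $M$ is unstable for general $e$. Over a dense open subset of $T$ the maximal destabilizing subbundles $M'\subset M$ form a flat family (Huybrechts–Lehn [1997, Theorem 2.3.2]). Fix $e$ in this subset. Since $M'$ deforms with $M$, the image of $\epsilon\xi\iota$ in $\operatorname{Ext}^1(M',M/M')$ is zero for every $\xi$.

The slope of $M'$ exceeds that of $M/M'$, so by Riemann–Roch there is a nonzero map $M/M'\to M'$. Regard it as an endomorphism $\varphi\ne0$ of $M$, with $\varphi^2=0$. By the previous paragraph,
$$
0=\operatorname{tr}(\varphi\,\epsilon\,\xi\,\iota)=\operatorname{tr}(\xi\,\iota\,\varphi\,\epsilon)\in H^1(\mathcal O)
$$
for all $\xi$. Serre duality now shows that $\iota\varphi\epsilon=0$ in $\operatorname{Ext}^1(F,\mathcal O^v)$. This says that $\iota\varphi:M\to\mathcal O^v$ extends to an endomorphism $\Phi$ of $\mathcal O^v$.

As $\Phi$ preserves $M$, it induces an endomorphism $\psi$ of $F$. Since $e$ is injective on global sections, the constant matrix $\Phi$ is the restriction of $H^0(\psi)$ to the subspace $k^v\subset H^0(F)$. By hypothesis $\psi$ satisfies a polynomial with distinct roots. Hence so does $\Phi$, and so does its restriction $\varphi$. This is impossible for a nonzero nilpotent map. ∎

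**Proposition 3.2** *Suppose that $m\ge v+w$, that $1\le q<v$, and that $q\neq 0$ in $k$. If $p(m-w)\ge w(v-q)$, then $H_m(p,q)=0$.*

*Proof.* Take line bundles $A,B$ on $E$ of degrees $a=m-w\ge v$ and $w$, so that $h^0(A\otimes B)=m$. Set $W=H^0(B)$.

We first choose $V$. Let $G\subset E$ be a cyclic subgroup of order $q$, let $\pi:E\to E/G$ be the quotient map, and set $F=\pi_*A$. This bundle has rank $q$ and degree $a$. It is globally generated, because $H^1(A(-D))=0$ for every fiber $D$ of $\pi$. By adjunction,
$$
\operatorname{End}F=\bigoplus_{g\in G}\operatorname{Hom}(\tau_g^*A,A).
$$
The nonzero summands are one-dimensional, and are indexed by a cyclic subgroup whose order $h$ divides $q$. An isomorphism $u$ lying over a generator of this subgroup generates the algebra, and $u^h$ is a nonzero scalar. Since $h\ne0$ in $k$, we get $\operatorname{End}F\cong k^h$.

By Lemma 3.1 there is a $v$-dimensional subspace $V\subset H^0(A)=H^0(F)$ that generates $F$ with semistable kernel $M$. The bundle $\pi^*M$ is semistable of rank $v-q$ and degree $-qa$.

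Let $\Omega\subset E^q$ be the open set on which the evaluation map $V\to\bigoplus_jA|_{b_j}$ is surjective, and let $N$ be its kernel bundle there. An element $f$ of the dual of $R(\mu)_{p,q}$ may be viewed as a section of $V^{\otimes p}\otimes B^{\boxtimes q}$ on $E^q$. By Lemma 2.1, its value at $(b_1,\dots,b_q)$ is killed by evaluating any one of the factors $V$ at any one of the points $b_j$. Thus on $\Omega$ it is a section of
$$
\mathcal N=N^{\otimes p}\otimes B^{\boxtimes q}.
$$

Index the factors of $E^q$ by $G$, and let $\Gamma\cong E$ be the curve of points $(t+g)_{g\in G}$. By the choice of $V$ we have $\Gamma\subset\Omega$ and $N|_\Gamma=\pi^*M$. Therefore
$$
\mathcal N|_\Gamma=(\pi^*M)^{\otimes p}\otimes\bigotimes_{g\in G}\tau_g^*B
$$
is semistable, of slope
$$
q\Bigl(w-\frac{pa}{v-q}\Bigr)\le0.
$$

If the slope is negative, this bundle has no nonzero sections. If it is zero, only finitely many line bundles of degree zero map nontrivially to $\mathcal N|_\Gamma$, since each must be a Jordan–Hölder factor. Replacing $B$ by $B\otimes\eta$ with $\eta\in\operatorname{Pic}^0E$ twists $\mathcal N|_\Gamma$ by $\eta^q$. So in both cases we may assume that $H^0(\mathcal N|_\Gamma)=0$.

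For $z$ in a neighborhood of $0\in E^q$, the complete curve $\Gamma+z$ still lies in $\Omega$, and $H^0(\mathcal N|_{\Gamma+z})=0$ by semicontinuity. These curves cover a dense subset of $E^q$, so $f=0$. ∎

## 4. The Hilbert function and the degree of regularity

The following duality explains why half of the rectangle determines the other half.

**Proposition 4.1** *Let $R$ be the quotient of $S$ by $v+w$ bilinear forms with no common zero on $X=\mathbb P^{v-1}\times\mathbb P^{w-1}$. If $-v<p-q<w$, then*
$$
\dim R_{p,q}-\dim R_{w-p,\,v-q}=e_{v+w}(p,q).
$$

*Proof.* Set $m=v+w$ and $n=\dim X=m-2$. Write $\mathrm K_i(p,q)$ for the $i$-th Koszul homology of the forms on $S$ in bidegree $(p,q)$. The Koszul complex of sheaves on $X$, with terms
$$
\textstyle\bigwedge^ik^m\otimes\mathcal O_X(p-i,q-i),\qquad0\le i\le m,
$$
is exact. By the Künneth formula, $\mathcal O_X(r,s)$ can have intermediate cohomology only if $r-s\le-v$ or $r-s\ge w$. So the hypercohomology spectral sequence has just two rows, those of $H^0$ and $H^n$.

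The homology of the first row at the $i$-th place is $\mathrm K_i(p,q)$. For the second row, Serre duality gives
$$
H^n\bigl(\mathcal O_X(p-m+j,\,q-m+j)\bigr)^*=S_{w-p-j,\;v-q-j}.
$$
Since the Koszul complex is self-dual, the homology of this row at the place $m-j$ is $\mathrm K_j(w-p,v-q)^*$.

The spectral sequence converges to zero, so its remaining differential identifies the homology at the place $i+n+1$ of the second row with that at the place $i$ of the first. That is,
$$
\mathrm K_i(p,q)\cong\mathrm K_{1-i}(w-p,v-q)^*.
$$
In particular $\mathrm K_i(p,q)=0$ for $i\ge2$, and $\mathrm K_1(p,q)$ is dual to $R_{w-p,v-q}$. Taking the Euler characteristic gives the formula. ∎

*Proof of Theorem 1.1.* The vanishing is Proposition 2.3. Suppose now that $p,q\ge1$ and $pv+qw<vw$. Then $p<w$ and $q<v$, so Proposition 4.1 applies. Moreover
$$
(w-p)v+(v-q)w=2vw-pv-qw>vw,
$$
so $H_{v+w}(w-p,v-q)=0$ by Proposition 2.3. Hence $H_{v+w}(p,q)=e_{v+w}(p,q)$.

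It remains to evaluate $e_{v+w}$. By symmetry we may assume that $\delta=p-q\ge0$. For $\delta<w$, Euler's transformation of the series ${}_2F_1(v+\delta,w;\delta+1;t)$ gives
$$
(1-t)^{v+w-1}\sum_{q\ge0}\dim S_{q+\delta,q}\,t^q=\sum_{q\ge0}\binom{v-1+\delta}{q+\delta}\binom{w-1-\delta}{q}t^q.
$$
Multiplying once more by $1-t$, we find for $q\ge1$ that
$$
e_{v+w}(p,q)=\binom{v-1+\delta}{p}\binom{w-1-\delta}{q}-\binom{v-1+\delta}{p-1}\binom{w-1-\delta}{q-1}.
$$
If $p<w$ and $q<v$, the second product is $pq/\bigl((v-q)(w-p)\bigr)$ times the first. This yields the expression in the theorem, whose sign is that of $vw-pv-qw$. Otherwise the first product is zero, and $e_{v+w}(p,q)\le0$.

Finally, for any $m$ and $p\ge1$ we have
$$
e_m(p,1)=\frac{w(v-1)-p(m-w)}{p}\binom{p+v-2}{p-1}.\tag{$*$}
$$
So on a diagonal with $\delta\ge w$, the number $e_{v+w}$ is already negative at $q=1$. Thus on every diagonal $H_{v+w}$ becomes zero exactly where $e_{v+w}$ first fails to be positive. ∎

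*Proof of Theorem 1.2.* Part *a)* is Proposition 3.2 if $q<v$, since then $q\ne0$ in $k$. If $q\ge v$ it follows from Lemma 2.2, since the general pairing is 1-generic.

For *b)*, set $a=m-w\le w$ and $r=\lceil w(v-1)/a\rceil$. If $p,q\ge1$ and $p+q\ge r+1$, then
$$
pa+qw=(p+q-1)a+(q-1)(w-a)+w\ge ra+w\ge vw,
$$
so $H_m(p,q)=0$ by *a)*. Thus $d_m\le r+1$, and this is an equality by definition if $r=1$. If $r\ge2$, then $(*)$ gives
$$
H_m(r-1,1)\ge\dim S_{r-1,1}-m\dim S_{r-2,0}=e_m(r-1,1)>0,
$$
and again $d_m=r+1$. ∎

The main diagonal of Theorem 1.1 is a statement about determinantal rings.

**Corollary 4.2** *Let $P$ be the quotient of a polynomial ring by the $2\times2$ minors of a generic $v\times w$ matrix, and let $\overline P$ be its quotient by $v+w-1$ general linear forms. In every characteristic, multiplication by a general linear form $\overline P_{i-1}\to\overline P_i$ has maximal rank for all $i\ge 1$.*

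*Proof.* The ring $P=\bigoplus_iS_{i,i}$ is Cohen–Macaulay of dimension $v+w-1$, and its linear forms are the bilinear forms of $S$. Hence $\dim\overline P_i-\dim\overline P_{i-1}=e_{v+w}(i,i)$. The cokernel of the multiplication map has dimension $H_{v+w}(i,i)$, which equals $\max\bigl(e_{v+w}(i,i),0\bigr)$ by the proof of Theorem 1.1. ∎

**Example 4.3** Complete nonspecial series on a curve $C$ of genus two give $v+w+1$ forms, but their Hilbert function need not be the expected one. Take $A,B$ of degree $8$, so that $v=w=7$ and $m=15$. Here $e_{15}(3,3)=-14$, and the expected value in bidegree $(3,3)$ is zero.

The bundles $A\otimes\omega_C^{-3}$ and $B\otimes\omega_C^{-3}$ have degree $2$, so they have nonzero sections $\alpha$ and $\beta$. If $s_0,s_1$ is a basis of $H^0(\omega_C)$, then
$$
\prod_{i=1}^3\alpha(a_i)\prod_{j=1}^3\beta(b_j)\prod_{i,j=1}^3\bigl(s_0(a_i)s_1(b_j)-s_1(a_i)s_0(b_j)\bigr)
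$$
satisfies the conditions of Lemma 2.1, so $R(\mu)_{3,3}\ne0$. The case $m=v+w+1$ will therefore require a different construction.
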